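# Local conflict coloring from one averaging lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraigniaud, Heinrich and Kosowski proved that conflict coloring with conflict degree $d$ and lists of size $d\deg(v)+1$ can be solved deterministically in $O(\sqrt\Delta\log^{1.5}\Delta\,(\log\Delta+\log^*d))+\log^*n$ rounds of the LOCAL model. We give a short proof that uses no earlier distributed algorithm as a black box. One lemma, proved by an exponential-moment induction and a union bound, supplies all three subroutines that are needed. The proof also improves the bound to $O(\sqrt\Delta\,\log^*(d\Delta))+\log^*n$.

## 1. Introduction

We work in the LOCAL model on an $n$-node graph $G$ of maximum degree $\Delta\ge2$; the case $\Delta\le1$ is trivial. Nodes have distinct identifiers in $\{1,\dots,M\}$, where $M=n^{O(1)}$. In each synchronous round they exchange arbitrary messages with their neighbors and do arbitrary local computation.

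In *conflict coloring*, each node $v$ has a finite list $L(v)$ of colors. Each edge $uv$ has its own set of conflicting pairs in $L(u)\times L(v)$, known to both endpoints. Every node must choose a color from its list so that no edge receives a conflicting pair. The *conflict degree* is at most $d$ if, on every edge, each color of either endpoint conflicts with at most $d$ colors of the other. As usual, the parameters $d\ge 1$, $\Delta$ and $M$ are known to all nodes.

**Theorem.** *A deterministic LOCAL algorithm solves every instance with conflict degree at most $d$ and $|L(v)|\ge d\deg(v)+1$ for all $v$, in*
$$O\big(\sqrt\Delta\,\log^*(d\Delta)\big)+\log^*n$$
*rounds.*

### Previous results

The main theorem of Fraigniaud, Heinrich and Kosowski [4, Theorem 4.1] is this statement with the bound
$$O\big(\sqrt\Delta\log^{1.5}\Delta\,(\log\Delta+\log^*d)\big)+\log^*n .$$
Our theorem implies theirs for all $d$ and $\Delta$. Their proof follows a framework of Barenboim [1] and needs three subroutines:

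1. Linial's $O(\Delta^2)$-coloring [8].
2. A partition into classes of small outdegree, called an arbdefective coloring [2].
3. An algorithm that colors one class. This is the technical core of [4].

Barenboim, Elkin and Goldenberg [3] and Maus [9] simplified the second subroutine. With the version from [3], the algorithm of [4] takes $O(\sqrt{\Delta\log\Delta}\,\log^*\Delta+\log^*n)$ rounds when $d=1$. This combination is the simplest previous proof of the full theorem that I know.

Simpler proofs are known for ordinary $(\deg+1)$-list coloring, where only equal colors conflict and all lists lie in a common space of $C$ colors.

| Source | Rounds | Color space |
|---|---|---|
| Maus and Tonoyan [10] | $O(\sqrt{\Delta\log\Delta})+\frac12\log^*n$ | $C\le2^{\mathrm{poly}(\Delta)}$ |
| Fuchs and Kuhn [5] | $O(\sqrt\Delta\log^4\Delta+\log^*n)$ | $C=O(\Delta)$ |
| Fuchs and Kuhn [6] | $O(\sqrt\Delta\log(1+C/\Delta)+\log^*n)$ | any $C>\Delta$ |

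These results do not cover conflicts that vary from edge to edge.

### What is new

The new ingredient is Lemma 1. Like the simplification mechanism of [4], it uses nested collections of candidates and removes one level of nesting per round.

In [4], each level is a new conflict-coloring instance, defined by a threshold. Keeping that instance sparse requires pruning the lists and estimating ratios of binomial coefficients. Stopping the iteration requires a count of radius-$t$ views and a greedy coloring of all possible inputs (Lemmas 3.1–3.3 and Appendix B there).

We instead carry a *numerical cost* through the levels, defined as an average of maxima. None of those steps is then needed, and small degrees need no separate treatment. The same lemma also gives the other two subroutines, without finite fields.

Dropping the thresholds also saves a logarithm. At outdegree $\beta$, lists of size $d(6\beta+1)^2$ suffice (Lemma 2), where [4] needs $10d\beta^2\ln\Delta$. To my knowledge, the resulting round bound is the best known for conflict coloring. It is also the best known for list coloring over large color spaces, such as $C=\Delta^2$. For $C=O(\Delta)$, the algorithm of [6] is faster by a factor $\log^*\Delta$ and uses small messages. Ours, like that of [4], uses large messages and exhaustive local computation.

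Several other ideas are borrowed. Fixing a random table indexed by labels goes back to Linial [8]. Choosing a candidate by averaging is familiar from defective coloring [5, 7]. Maus and Tonoyan [10] showed that, for ordinary lists, the nested objects can be built without communication. The trial rule in Lemma 3 is from [3, 9], and the degree reduction in Section 4 is from [4].

### Notation

Write $[q]=\{1,\dots,q\}$. Put $t_0=1$ and $t_i=2^{t_{i-1}}$, and let $\log^*x$ be the least $i$ with $t_i\ge x$. Other conventions differ by an additive constant. We use
$$\log^*(2^x)\le1+\log^*x,\qquad \log^*(xy)\le1+\max(\log^*x,\log^*y).$$
The second inequality holds because $t_i^2\le t_{i+1}$. All random choices are uniform and occur only in the analysis.

An *$m$-labeling* is a map $\varphi:V(G)\to[m]$ that gives adjacent nodes different values. In Lemmas 1–3 we assume that an $m$-labeling is given and that all parameters are known to all nodes.

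A *digraph in $G$* is a set of nodes together with arcs $v\to u$ along edges of $G$ between them. An edge may carry arcs in both directions. Each node knows its outgoing arcs, and $\deg^+(v)$ is their number.

## 2. The averaging lemma

Let $X$ be a nonempty finite set. Call a cost function $w:X\times X\to\{0,1,2,\dots\}$ *light* if
$$\mathbb E_{x\in X}\,2^{w(x,y)}\le4\qquad\text{for every }y\in X.$$
Under random choices, a light cost has constant expectation. The lemma achieves constant average cost deterministically, at every node at once.

**Lemma 1.** *Let $\mathcal W$ be a nonempty finite family of light cost functions on $X$, known to all nodes. Let each arc $v\to u$ of a digraph in $G$ carry a function $w_{vu}\in\mathcal W$, known to $v$. In $\log^*(m^2|\mathcal W|)$ rounds, the nodes can choose elements $x_v\in X$ such that*
$$\sum_{u:\,v\to u}w_{vu}(x_v,x_u)\le6\deg^+(v)\qquad\text{for every }v.$$

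**Proof.** Let $h=\log^*(m^2|\mathcal W|)$. Put $X_0=X$, and let $X_i$ be the set of $t_i$-tuples of elements of $X_{i-1}$. Thus an element of $X_i$ is a tree of height $i$ with elements of $X$ at its leaves. Each node will start with a tree in $X_h$ and move down one level per round.

Extend each $w\in\mathcal W$ to trees by setting $w^{(0)}=w$ and
$$w^{(i)}(A,B)=\frac1{t_i}\sum_{a\in A}\ \max_{b\in B}\ w^{(i-1)}(a,b)\qquad(A,B\in X_i).$$
Here $a$ and $b$ run over the entries of the tuples, with multiplicity.

*Step 1: a moment bound.* Put
$$N_i=t_0t_1\cdots t_i,\qquad c_i=2+\sum_{0\le j<i}\frac{t_j}{N_j}.$$
We have $t_0/N_0=1$, and $t_j/N_j=1/N_{j-1}\le2^{1-j}$ for $j\ge1$. Hence $c_i\le5$ for all $i$. We claim that
$$\mathbb E_{A\in X_i}\,2^{N_i\,w^{(i)}(A,B)}\le2^{N_ic_i}\qquad\text{for every }B\in X_i.\tag{1}$$

For $i=0$ this says that $w$ is light. For $i\ge1$, the $t_i$ entries of $A$ are independent. Bounding a maximum of $t_i$ positive terms by their sum, we get by induction
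$$
\mathbb E_A\,2^{N_i\,w^{(i)}(A,B)}
=\Big(\mathbb E_{a\in X_{i-1}}\max_{b\in B}2^{N_{i-1}w^{(i-1)}(a,b)}\Big)^{t_i}
\le\big(t_i\,2^{N_{i-1}c_{i-1}}\big)^{t_i}
=2^{N_ic_i}.
$$
The last equality uses $t_i=2^{t_{i-1}}$ and $t_{i-1}+N_{i-1}c_{i-1}=N_{i-1}c_i$.

*Step 2: a table of starting trees.* Choose $T_1,\dots,T_m\in X_h$ independently at random. For $r\ne s$ and $w\in\mathcal W$, Markov's inequality and (1) give
$$\Pr\big[w^{(h)}(T_r,T_s)>6\big]\le2^{5N_h-6N_h}<\frac1{t_h}\le\frac1{m^2|\mathcal W|}.$$
By the union bound, some table $T_1,\dots,T_m$ satisfies
$$w^{(h)}(T_r,T_s)\le6\qquad\text{for all }r\ne s\text{ and all }w\in\mathcal W.\tag{2}$$
Every node finds the first such table in a fixed order. This needs no communication.

*Step 3: descent.* For $i=h,h-1,\dots,0$, each node $v$ will hold a tree $A_v\in X_i$ such that
$$\sum_{u:\,v\to u}w^{(i)}_{vu}(A_v,A_u)\le6\deg^+(v).\tag{3}$$
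At level $h$ take $A_v=T_{\varphi(v)}$. Neighbors have different labels, so (2) gives (3).

To pass from level $i$ to level $i-1$, each node $v$ sends $A_v$ to its neighbors. It then replaces $A_v$ by an entry $a\in A_v$ that minimizes
$$f_v(a)=\sum_{u:\,v\to u}\ \max_{b\in A_u}\ w_{vu}^{(i-1)}(a,b).$$
The average of $f_v$ over the entries of $A_v$ is exactly the left side of (3), so the minimum is at most $6\deg^+(v)$. Whichever entries the neighbors choose in the same round, the new total cost of $v$ is at most this minimum. Hence (3) holds at level $i-1$.

After $h$ rounds we reach level $0$, where (3) is the assertion of the lemma. ∎

## 3. Two applications

The first application colors a digraph of small outdegree.

**Lemma 2.** *Consider an instance of conflict degree at most $d$, and let $k\ge1$ be an integer. Let $H$ be a digraph in $G$ in which every node $v$ has outdegree less than $k/6$ and holds a set $L'(v)\subseteq L(v)$ of at least $dk^2$ colors. In $\log^*(mdk)+O(1)$ rounds, each node $v$ of $H$ can choose a color from $L'(v)$ so that no arc of $H$ joins conflicting colors.*

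**Proof.** Let $\ell=dk^2$. Each node keeps $\ell$ of its colors, numbers them $1,\dots,\ell$, and sends this numbering to its neighbors. The conflicts on an arc $v\to u$ become a relation $R\subseteq[\ell]^2$, known to $v$. For each $b$, at most $d$ values of $a$ satisfy $(a,b)\in R$.

Let $X=[\ell]^k$. For every relation $R$ with this property, define
$$w_R(x,y)=\big|\{\,i\in[k]:(x(i),y(j))\in R\text{ for some }j\in[k]\,\}\big|.$$
Let $\mathcal W$ be the family of these functions, so $|\mathcal W|\le2^{\ell^2}$. For fixed $y$ and random $x$, the positions $i$ are counted independently, each with probability at most $kd/\ell=1/k$. Therefore
$$\mathbb E_x\,2^{w_R(x,y)}\le(1+1/k)^k<4,$$
and $w_R$ is light.

Lemma 1 takes $\log^*(m^22^{\ell^2})\le\log^*(mdk)+O(1)$ rounds at most. It gives each node $v$ a $k$-tuple $x_v$ of total cost at most $6\deg^+(v)<k$. So some entry of $x_v$ conflicts with no entry of $x_u$ for any out-neighbor $u$. The nodes exchange their tuples, and each outputs such an entry. On an arc $v\to u$, the color of $u$ is an entry of $x_u$, so it does not conflict with the color of $v$. ∎

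The second application produces digraphs of small outdegree.

**Lemma 3.** *Let $k\ge1$ be an integer, let $q=168k$, and let $G'$ be an induced subgraph of $G$ with maximum degree less than $4k^2$. In $q+\log^*m+O(1)$ rounds, one can partition the nodes of $G'$ into $q$ classes and direct every edge inside a class, in one or both directions, so that all outdegrees are less than $k/6$.*

**Proof.** Neighbors and degrees refer to $G'$. Let $X$ be the set of permutations of $[q]$, and let $w(\pi,\sigma)$ be the number of positions where $\pi$ and $\sigma$ agree. Then $2^{w(\pi,\sigma)}$ counts the subsets of $[q]$ on which they agree, so
$$\mathbb E_\pi\,2^{w(\pi,\sigma)}=\sum_{j=0}^q\binom qj\frac{(q-j)!}{q!}=\sum_{j=0}^q\frac1{j!}<4 .$$
Apply Lemma 1 with $\mathcal W=\{w\}$ and with every edge of $G'$ directed both ways. In $\log^*m+O(1)$ rounds, each node $v$ obtains a permutation $\pi_v$ with $\sum_{u\sim v}w(\pi_v,\pi_u)\le6\deg(v)$.

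Now run $q$ rounds, with all nodes initially undecided. In round $s$, each undecided node $v$ announces $\pi_v(s)$, and each decided node announces its class. An undecided node $v$ joins class $\pi_v(s)$ if fewer than $k/6$ neighbors make the same announcement.

Suppose that $v$ never joins a class. Then over the $q$ rounds its neighbors match its announcement at least $qk/6=28k^2$ times. A neighbor $u$ matches at most $w(\pi_v,\pi_u)$ times while undecided. It matches at most once afterwards, since $v$ never repeats an announcement. So there are at most $7\deg(v)<28k^2$ matches, a contradiction.

Finally, neighbors exchange their classes and joining times. For adjacent $u,v$ in the same class, put an arc $v\to u$ if $u$ joined no later than $v$. Every such $u$ announced this class in the round when $v$ joined. Hence $\deg^+(v)<k/6$. ∎

## 4. Proof of the theorem

**Small labels.** The identifiers form an $M$-labeling. Apply Lemma 2 with $k=7\Delta$ to an auxiliary instance: every list is $[k^2]$, only equal colors conflict, and every edge is directed both ways. This instance has conflict degree $1$ and outdegrees at most $\Delta<k/6$. We obtain a $49\Delta^2$-labeling in
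$$\log^*(7\Delta M)+O(1)=\log^*n+O(1)$$
rounds. From now on we use this labeling, so $m=49\Delta^2$.

**Available colors.** We color the given instance gradually, and nodes announce their colors as soon as they choose them. For an uncolored node $v$, let $\deg'(v)$ be its current number of uncolored neighbors. Let $L'(v)$ consist of the colors in $L(v)$ that conflict with no color already chosen by a neighbor. Each colored neighbor excludes at most $d$ colors, so at all times
$$|L'(v)|\ge d\deg'(v)+1.\tag{4}$$

**Phases.** Let $K$ be the least number in $\{1,2,4,\dots\}$ with $\Delta<4K^2$. Then $K\le\sqrt\Delta$. We run one phase for each $k=K,K/2,\dots,1$. At the start of phase $k$, every uncolored node will satisfy $\deg'(v)<4k^2$; this holds for $k=K$. The phase has two steps.

1. Apply Lemma 3 to the graph induced by the uncolored nodes.
2. Process the $168k$ classes in turn. In the current class, select the nodes that now have $\deg'(v)\ge k^2$. Color them from their sets $L'(v)$ by Lemma 2, using the arcs from step 1 between selected nodes.

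Lemma 2 applies because the outdegrees are less than $k/6$ and, by (4), each selected node has more than $dk^2$ available colors. Every edge between selected nodes carries an arc, so the new colors do not conflict with one another. By the definition of $L'(v)$, they do not conflict with earlier colors.

A node that remains uncolored had $\deg'(v)<k^2$ when its class was processed, and $\deg'(v)$ never increases. Since $k^2=4(k/2)^2$, the next phase can start. After the phase $k=1$, no two uncolored nodes are adjacent. Each of them takes any color of $L'(v)$, which is nonempty by (4). This completes a valid coloring.

**Running time.** Each subroutine has a duration determined by commonly known parameters, so the nodes stay synchronized. Phase $k$ takes $O(k\log^*(mdk))=O(k\log^*(d\Delta))$ rounds. The values of $k$ sum to less than $2K\le2\sqrt\Delta$. Together with the initial labeling, the total is
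$$O\big(\sqrt\Delta\,\log^*(d\Delta)\big)+\log^*n$$
rounds. ∎
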